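# The exact constant in the stability estimate for the impedance boundary map

Claude

*Autonomous unpublished manuscript*

**Abstract.** A potential depends on its impedance boundary map at fixed energy with a logarithmic modulus of continuity. We find the leading term of this modulus, constant included, at every point of a ball in $\mathbb R^d$, $d\ge3$, and of a simply connected planar domain. Suppose that two bounded potentials satisfy $\|\nabla^m(v_1-v_2)\|_{L^p}\le N$ and that their boundary maps differ by at most $\delta$. Then the largest possible value of $|v_1(x)-v_2(x)|$ is asymptotic to $KN\big(\pi r(x)/(4\ln\delta^{-1})\big)^{m-d/p}$, where $r$ is the conformal radius and $K$ is a Bohr–Favard constant. Real potentials attain this value asymptotically. For an arbitrary $C^2$ domain we prove upper and lower estimates of the same form, whose ratio tends to 1 at the boundary.

## 1. Introduction

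This paper concerns the equation
$$-\Delta\psi+v(x)\psi=E\psi,\qquad x\in D, \tag{1.1}$$
at a real energy $E$. Throughout,
$$D\subset\mathbb R^d\ \text{is a bounded domain},\quad d\ge2,\quad \partial D\in C^2,\quad v\in L^\infty(D). \tag{1.2}$$
For real $\alpha$ put $[\psi]_\alpha=\cos\alpha\,\psi-\sin\alpha\,\partial_\nu\psi$ on $\partial D$, with $\nu$ the outer normal. Suppose that
$$\text{(1.1) has no nonzero solution with }[\psi]_\alpha=0. \tag{1.3}$$
The impedance boundary map $\hat M_{\alpha,v}$ then sends $[\psi]_\alpha$ to $[\psi]_{\alpha-\pi/2}$ for solutions $\psi$ of (1.1). For $\alpha=0$ it is the Dirichlet-to-Neumann map. Differences of these maps are measured in the operator norm on $L^\infty(\partial D)$.

**Problem 1.1.** Recover $v$ from $\hat M_{\alpha,v}$, known for one $E$ and one $\alpha$ with an error at most $\delta$.

Uniqueness for exact data goes back to [21], [26] for $d\ge3$ and to [5] for $d=2$. Logarithmic stability goes back to [1]. For general $\alpha$, Isaev and Novikov [14] proved that
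$$\|v_1-v_2\|_{L^\infty(D)}\le C\big(\ln(3+\delta^{-1})\big)^{-s},\qquad \delta=\|\hat M_{\alpha,v_1}-\hat M_{\alpha,v_2}\|. \tag{1.4}$$
Their exponent is $s=(m-d)/m$, for $d\ge3$ and compactly supported potentials bounded in $W^{m,1}$, $m>d$. For $d=2$ and $C^2$ potentials they obtained $s=3/4$, with an additional double logarithmic factor.

For $\alpha=0$, Novikov [22] reached $s=m-3$ when $d=3$, $E=0$. Santacesaria [24] reached $s=m-2$ for planar potentials of conductivity type. Estimates in which only $v_1-v_2$ is regular are given in [15], [17], and estimates for rough planar potentials in [4]. By Mandache's examples [19], a logarithmic modulus cannot be avoided. These works do not determine the best constant.

Dependence on depth has been studied for linearized problems and for inclusions, see [20], [2], [10]. The role of hyperbolic geometry in the linearized problem on a disc is known from [3]. A recent diagonalization of that problem [18] shows exponential damping of high hyperbolic frequencies.

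Here we determine the best constant for the nonlinear problem. The main case is a ball in dimension $d\ge3$, and the same proof covers simply connected planar domains. The results are stated in Section 2. Sections 3–5 contain the tools, and Sections 6–8 complete the proofs.

Several ideas are borrowed.

- The weights of Section 4 are limiting Carleman weights in the sense of [16], [8]. The Green operators combine Hähner's shifted Fourier series [12] with spectral cluster bounds, as in [7].
- In Section 5 we pass from one weight to another in small steps. This is a discrete relative of the $\bar\partial$-method used in [22], [9]. Kernels that solve an equation in each variable are also used in the recent work on local data [23].
- The reduction of the radial problem to a moment problem in Section 7 is a variant of Simon's $A$-amplitude [25] and of the Born approximation of [6].

## 2. Stability and instability estimates

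### 2.1. Notation

Fix $m\in\mathbb N$ and $1\le p\le\infty$ such that
$$s=m-d/p>0.$$
Let $|\nabla^mf|$ be the Euclidean norm of the tensor of derivatives of order $m$. We call $(v_1,v_2)$ a *$\delta$-pair* if both potentials satisfy (1.3), $v_1-v_2\in W^{m,p}(D)$, and
$$\|v_j\|_{L^\infty(D)}\le N_0,\qquad \|\nabla^m(v_1-v_2)\|_{L^p(D)}\le N,\qquad \|\hat M_{\alpha,v_1}-\hat M_{\alpha,v_2}\|\le\delta. \tag{2.1}$$
Here $N_0,N>0$ are fixed. The potentials may be complex, and nothing is assumed about their supports.

Write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. The Bohr–Favard constant $K=K(d,m,p)$ is
$$K=\sup\big\{|f(0)|:\ f\in C\cap L^\infty(\mathbb R^d),\ \ \hat f=0\text{ for }|\xi|<1,\ \ \|\nabla^mf\|_{L^p}\le1\big\}. \tag{2.2}$$
It is finite, by Bernstein's inequality summed over dyadic annuli. For $p=2$, the Cauchy–Schwarz inequality gives
$$K^2=\frac{|S^{d-1}|}{(2\pi)^d(2m-d)}.$$

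Let $\mathbb B$ be the open unit ball. A *chart at $x$* is an injective conformal map $F:\mathbb B\to\mathbb R^d\cup\{\infty\}$ with $F(0)=x$. For $d\ge3$ it is a Möbius map. We write $|F'|$ for its dilation factor. The number $r_U(x)=|F'(0)|$ depends only on $x$ and $U=F(\mathbb B)$, and is called the conformal radius of $U$ at $x$. For $x\in D$ set
$$r_-(x)=\sup_{x\in U\subset D}r_U(x),\qquad r_+(x)=\inf_{U\supset\bar D}r_U(x),\qquad t(x)=\operatorname{dist}(x,\partial D),$$
where $U$ runs over images of charts.

### 2.2. Main results

**Theorem 2.1.** *Let (1.2) hold and let $\varepsilon>0$. There are $\kappa=\kappa(d,s,\varepsilon)>0$ and $\delta_0=\delta_0(D,E,m,p,N_0,N,\varepsilon)>0$ such that, for any $\alpha$ and $0<\delta\le\delta_0$, every $\delta$-pair satisfies*
$$|v_1(x)-v_2(x)|\le(1+\varepsilon)KN\left(\frac{\pi\,r_+(x)}{4\ln\delta^{-1}}\right)^{s}+\delta^\kappa,\qquad x\in D. \tag{2.3}$$

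**Theorem 2.2.** *Let (1.2) hold, and let $N_0>|E|$, $\alpha\in\mathbb R$, $x_0\in D$, $\varepsilon>0$. For every sufficiently small $\delta>0$ there is a $\delta$-pair of real potentials in $C_0^m(D)$ such that*
$$|v_1(x_0)-v_2(x_0)|\ge(1-\varepsilon)KN\left(\frac{\pi\,r_-(x_0)}{4\ln\delta^{-1}}\right)^{s}. \tag{2.4}$$

The theorems are proved in Sections 6 and 7. Together with Lemma 3.1 on the radii $r_\pm$, they give two corollaries. Let $\mathcal E(x,\delta)$ be the supremum of $|v_1(x)-v_2(x)|$ over all $\delta$-pairs.

**Corollary 2.1.** *Let $N_0>|E|$. Let $D$ be a ball in $\mathbb R^d$, or a simply connected planar domain satisfying (1.2). Then*
$$\lim_{\delta\to0}(\ln\delta^{-1})^s\,\mathcal E(x,\delta)=KN\Big(\frac\pi4\,r_D(x)\Big)^s,\qquad x\in D,$$
$$\lim_{\delta\to0}(\ln\delta^{-1})^s\sup_{x\in D}\mathcal E(x,\delta)=KN\Big(\frac\pi4\max_D r_D\Big)^s.$$
*The limits do not change if only real, compactly supported potentials are admitted.*

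For example, in the unit ball of $\mathbb R^3$ with $m=p=2$,
$$\mathcal E(x,\delta)\sim N\left(\frac{1-|x|^2}{8\pi\ln\delta^{-1}}\right)^{1/2}.$$

**Corollary 2.2.** *If $D$ is convex, then under the assumptions of Theorem 2.1*
$$|v_1(x)-v_2(x)|\le(1+\varepsilon)KN\left(\frac\pi2\,\frac{t(x)}{\ln\delta^{-1}}\right)^s+\delta^\kappa,\qquad x\in D.$$
*For $N_0>|E|$, there is no domain satisfying (1.2) in which this statement holds with a number smaller than $\pi/2$.*

### 2.3. Concluding remarks

**Remark 2.1.** The potentials of [14] satisfy (2.1) with $p=1$ for $d\ge3$, and with $m=2$, $p=\infty$ for $d=2$. So (1.4) holds for them with $s=m-d$ and $s=2$, respectively, in every domain and at every energy.

**Remark 2.2.** The proofs identify a resolution limit. If $r_-(x)=r_+(x)=r$, data of accuracy $\delta$ determine the frequencies of $v$ near $x$ up to $4\ln\delta^{-1}/(\pi r)$, to leading order, and in general no further. This threshold is independent of $E$ and $\alpha$.

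**Remark 2.3.** In other domains $r_-$ may be smaller than $r_+$, and then we do not obtain the exact constant at interior points. The ratio $r_+/r_-$ is always bounded and tends to 1 at $\partial D$. For convex $D$ it is at most 2.

## 3. Some basic facts

Below, $C$ and $c$ denote positive constants that may change from line to line.

Let $\psi_j\in W^{2,q}(D)$, $q>d$, solve (1.1) with $v=v_j$. Theorem 3.1 of [14] states that
$$\int_D(v_1-v_2)\psi_1\psi_2\,dx=\int_{\partial D}[\psi_1]_\alpha(\hat M_{\alpha,v_1}-\hat M_{\alpha,v_2})[\psi_2]_\alpha\,dS.$$
For a $\delta$-pair it follows that
$$\Big|\int_D(v_1-v_2)\psi_1\psi_2\,dx\Big|\le C(D)\,\delta\,\|\psi_1\|_{C^1(\bar D)}\|\psi_2\|_{C^1(\bar D)}. \tag{3.1}$$

If $F$ is conformal and
$$u=|F'|^{(d-2)/2}\,\psi\circ F,\qquad V=|F'|^2\,(v-E)\circ F, \tag{3.2}$$
then $(-\Delta+V)u=|F'|^{(d+2)/2}\big((-\Delta+v-E)\psi\big)\circ F$. This substitution preserves the integral in (3.1).

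Choose $\rho>0$ so that $D$ has interior and exterior tangent balls of radius $\rho$ at every boundary point.

**Lemma 3.1.** *The function $r_+$ is continuous in $D$, and*
$$t\le r_-\le r_+\le2t+t^2/\rho,\qquad r_-\ge2t-t^2/\rho\quad\text{where }t\le\rho. \tag{3.3}$$
*If $D$ is convex, then $r_+\le2t$. For the domains of Corollary 2.1, $r_-=r_+=r_D$.*

*Proof.* The ball $|x|<R$ and its exterior have conformal radius $|R^2-|x|^2|/R$. For a half-space the conformal radius is twice the distance to the boundary. Since $r_U$ increases with $U$, the inequalities follow by comparison with tangent balls and half-spaces. The last assertion follows by approximating $D$ from outside. In the plane this uses Carathéodory's kernel theorem.

For continuity, let $U\supset\bar D$ and let $\Psi:U\to\mathbb B$ be the inverse of a chart at $x$. Then $r_U=(1-|\Psi|^2)/|\Psi'|$, so
$$|\nabla\ln r_U(x)|=\big|\nabla\ln|\Psi'|(x)\big|\le4/t(x).$$
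For $d=2$ this is Bieberbach's inequality. For $d\ge3$ it holds because $|\Psi'(y)|$ is either constant or a multiple of $|y-a|^{-2}$ with $a\notin U$. Hence $r_+$ is locally Lipschitz. ∎

**Lemma 3.2.** *The supremum in (2.2) can be restricted to real radial $f$ with $\hat f\in C_0^\infty(\{|\xi|>1\})$.*

*Proof.* Let $f$ be as in (2.2), with $f(0)>0$. Taking the real part and averaging over rotations, we make it real and radial.

Let $\vartheta=\hat\chi^2$, where $\chi\in C_0^\infty$ is radial, nonnegative and nonzero. Then $0\le\vartheta\le\vartheta(0)$ and $\hat\vartheta\in C_0^\infty$. Convolve $f$ with an approximate identity made from $\vartheta$. This changes $f(0)$ arbitrarily little, does not increase $\|\nabla^mf\|_{L^p}$, and confines the spectrum to a compact annulus. Now $f=\sum_{|J|=m}k_J*\partial^Jf$ with Schwartz functions $k_J$, so $f$ and all its derivatives are in $L^p$.

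The function $f_\epsilon(x)=f(x)\vartheta(\epsilon x)/\vartheta(0)$ therefore satisfies $\|\nabla^mf_\epsilon\|_{L^p}\le1+O(\epsilon)$ and $\hat f_\epsilon\in C_0^\infty(\{|\xi|>1-C\epsilon\})$. A dilation and a normalization, both by factors $1+O(\epsilon)$, finish the proof. ∎

## 4. Faddeev-type Green operators

For a unit vector $\omega$ define
$$\theta_\omega(x)=\arctan\frac{2\omega\cdot x}{1-|x|^2},\qquad x\in\mathbb B.$$
The constant in Theorem 2.1 comes from the two properties
$$|\theta_\omega|<\pi/2,\qquad \theta_\omega(x)=2\omega\cdot x+O(|x|^3). \tag{4.1}$$

Take $\omega=e_1$ and write $\theta=\theta_\omega$. The Möbius map $y=(2x_1,\dots,2x_{d-1},1-|x|^2)/|x+e_d|^2$ sends $\mathbb B$ onto $\{y_d>0\}$, and $y_1=r\sin\theta$, $y_d=r\cos\theta$ with $r>0$. Thus
$$g=r^{-2}dy^2=d\theta^2+r^{-2}(dr^2+dy_2^2+\dots+dy_{d-1}^2)$$
is a conformal metric $g=a(x)^2dx^2$ on $\mathbb B$. It identifies $\mathbb B$ with $(-\pi/2,\pi/2)\times\mathbb H^{d-1}$, where $\mathbb H^{d-1}$ is hyperbolic space, or a line if $d=2$. Moreover,
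$$(-\Delta+V)\big(a^{(d-2)/2}u\big)=a^{(d+2)/2}(-\Delta_g+\tilde V)u,\qquad \tilde V-a^{-2}V\in C^\infty(\mathbb B). \tag{4.2}$$
The same holds for every $\omega$, by rotation.

In Sections 4, 5 and 8 we fix an open ball $\Omega$ with $0\in\Omega$ and $\bar\Omega\subset\mathbb B$, a point $b\in\partial\Omega$, and a number $k\ge2$. We consider potentials with
$$|V(x)|\le N_1|x-b|^{-2},\qquad x\in\Omega. \tag{4.3}$$
The singularity at $b$ is needed to make (2.3) uniform up to $\partial D$. Put $\mathcal H=L^2(\Omega,|x-b|^{-2k}dx)$, and fix a ball $\Omega_0$ centred at $0$ with $\bar\Omega_0\subset\Omega$. In the next two lemmas, $C$ and $\tau_0$ depend only on $\Omega,\Omega_0,b,k,N_1$.

**Lemma 4.1.** *Under (4.3), for $\tau\ge\tau_0$, $|\omega|=1$ and $u\in C_0^\infty(\Omega)$,*
$$\tau\big\||x-b|^ke^{\tau\theta_\omega}u\big\|_{L^2}\le C\big\||x-b|^ke^{\tau\theta_\omega}(-\Delta+V)u\big\|_{L^2}.$$

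The proof is deferred to Section 8.

**Lemma 4.2.** *Under (4.3), for $\tau\ge\tau_0$ and $|\omega|=1$ there is a bounded linear operator $G_\omega:L^2(\Omega_0)\to\mathcal H$ with $(-\Delta+V)G_\omega f=f$ in $\Omega$. If $\operatorname{diam}\operatorname{supp}f\le1/\tau$, then*
$$\|e^{-\tau\theta_\omega}G_\omega f\|_{\mathcal H}\le C\tau^{-2}\sqrt{\ln\tau}\,\|e^{-\tau\theta_\omega}f\|_{L^2}. \tag{4.4}$$

*Proof.* By (4.2) we may work with $P=-\Delta_g+\tilde V$. Lemma 4.1 and the Riesz representation theorem give a linear right inverse $R$ of $P$ with
$$\|e^{-\tau\theta}Rf\|_{\mathcal H}\le C\tau^{-1}\|e^{-\tau\theta}f\|_{\mathcal H}. \tag{4.5}$$

Embed a large ball of $\mathbb H^{d-1}$ isometrically in a closed manifold $M$ of dimension $d-1$, so that $\Omega\subset(-\pi,\pi)\times M$ for every $\omega$. Let $\varphi_j$ be an orthonormal eigenbasis of $-\Delta_M$, with eigenvalues $\lambda_j^2$, $\lambda_j\ge0$. Hörmander's bound [13] is
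$$\sum_{\lambda\le\lambda_j\le\lambda+1}|\varphi_j(y)|^2\le C(1+\lambda)^{d-2},\qquad y\in M,\ \lambda\ge0. \tag{4.6}$$

On the orthogonal basis $e^{in\theta}\varphi_j$, $n\in\mathbb Z+\frac12$, the operator $-e^{-\tau\theta}\Delta_ge^{\tau\theta}$ has the eigenvalues $\lambda_j^2-(\tau+in)^2$. Their moduli are at least $\tau|\lambda_j-\tau-in|$. Dividing the coefficients of $f^\tau=e^{-\tau\theta}f$ by these eigenvalues, we obtain a function $e^{-\tau\theta}u_0$ with $-\Delta_gu_0=f$.

Use Parseval's identity for the terms with $|\lambda_j-\tau-in|\ge\tau$. For the other terms use Minkowski's inequality and (4.6). This gives
$$\|e^{-\tau\theta}u_0\|_{L^2}^2\le\tau^{-4}\|f^\tau\|_{L^2}^2+C\tau^{d-4}\|f^\tau\|_{L^1}^2\sum_{|l|,|n|\le\tau+1}\frac1{l^2+n^2},$$
where $l\in\mathbb Z$. The sum is $O(\ln\tau)$.

If $\operatorname{diam}\operatorname{supp}f\le1/\tau$, then $\|f^\tau\|_{L^1}^2\le C\tau^{-d}\|f^\tau\|_{L^2}^2$. Hence
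$$\|e^{-\tau\theta}u_0\|_{L^2(\Omega)}+\tau^{-1}\|e^{-\tau\theta}\nabla u_0\|_{L^2(\Omega)}\le C\tau^{-2}\sqrt{\ln\tau}\,\|f^\tau\|_{L^2},$$
where the gradient is bounded by Caccioppoli's inequality. Take $\chi\in C_0^\infty(\Omega)$ equal to 1 on $\Omega_0$, and put
$$G_\omega f=\chi u_0-R\big(\tilde V\chi u_0-[\Delta_g,\chi]u_0\big).$$
Then $PG_\omega f=f$, and (4.5) yields (4.4). ∎

## 5. A resolution estimate

**Proposition 5.1.** *Let $V_1,V_2$ satisfy (4.3). Let $W\in L^\infty(\Omega)$ satisfy $|W|\le|x-b|^{-2k}$, and suppose that*
$$\Big|\int_\Omega Wu_1u_2\,dx\Big|\le\eta\,\|u_1\|_{L^2(\Omega)}\|u_2\|_{L^2(\Omega)} \tag{5.1}$$
*for all $u_j\in L^2(\Omega)$ with $(-\Delta+V_j)u_j=0$. If $\hat\phi\in C_0^\infty(\{|\xi|<4\})$, then for $\tau\ge\tau_1$*
$$\Big|\int_{|y|<\sqrt\tau}W(y/\tau)\phi(y)\,dy\Big|\le C\Big(\frac{\ln\tau}{\tau}+e^{\pi\tau}\eta\Big). \tag{5.2}$$
*Here $C$ and $\tau_1$ depend only on $\Omega,b,k,N_1,\phi$.*

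*Proof.* We dilate by $\tau$ and work with kernels $f(x,y)$ on $\tau\Omega\times\tau\Omega$. Put
$$P_1=-\Delta_x+\tau^{-2}V_1(x/\tau),\qquad P_2=-\Delta_y+\tau^{-2}V_2(y/\tau),\qquad \Phi_\omega(x)=\tau\theta_\omega(x/\tau).$$
We shall construct a kernel that is annihilated by $P_1$ and $P_2$ and is close to $\phi$ on the diagonal.

*Step 1: the free kernel.* Let $H(\xi,z)$ be the mean of $e^{|\xi|\omega\cdot z/2}$ over the unit vectors $\omega\perp\xi$. Define
$$Z_0(x,y)=(2\pi)^{-d}\int\hat\phi(\xi)\,e^{i\xi\cdot(x+y)/2}H(\xi,x-y)\,d\xi.$$
The complex vectors $i\xi\pm|\xi|\omega$ have square zero, so $Z_0$ is harmonic in $x$ and in $y$. Also $Z_0(x,x)=\phi(x)$.

We have $H=\sum_{n\ge0}c_nQ^n/(2n)!$, where $Q=(|\xi|^2|z|^2-(\xi\cdot z)^2)/4$ and $0<c_n\le1$. Every derivative of this series in $Q$ is at most $\cosh\sqrt Q$. So $H$ is smooth, and its derivatives are bounded by polynomials times $e^{|\xi||z|/2}$. Integrating by parts in $\xi$, we find $a\in(0,2)$ such that for all $J$ and $L$
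$$|\partial^JZ_0(x,y)|\le C_{J,L}(1+|x|+|y|)^{-L}e^{a|x-y|}. \tag{5.3}$$

*Step 2: norms.* Let $\mathcal H_\tau=L^2(\tau\Omega,|x/\tau-b|^{-2k}dx)$. Let $\|f\|_*$ be the trace norm, that is, the infimum of $\sum\|u_n\|_{\mathcal H_\tau}\|u'_n\|_{\mathcal H_\tau}$ over the representations $f=\sum u_n(x)u'_n(y)$. Put
$$\|f\|_\omega=\|e^{-\Phi_\omega(x)+\Phi_\omega(y)}f\|_*,\qquad T(f)=\int W(x/\tau)f(x,x)\,dx.$$
The functional $T$ is defined on products and extended by continuity. The bound on $W$ and (4.1) give
$$|T(f)|\le\|f\|_\omega,\qquad \|f\|_*\le e^{\pi\tau}\|f\|_\omega. \tag{5.4}$$
If $P_1f=P_2f=0$, the factors in the Schmidt expansion of $f$ solve the respective equations. Indeed, each is obtained by integrating $f$ against a function of the other variable. Thus (5.1) implies
$$|T(f)|\le C\eta\|f\|_*\qquad\text{if }P_1f=P_2f=0. \tag{5.5}$$

Let $A_\omega$ be the right inverse of $P_1$ obtained by dilating $G_\omega$ for $V_1$; it acts in $x$. Let $B_\omega$ be the right inverse of $P_2$ obtained from $G_{-\omega}$ for $V_2$; it acts in $y$. Operators acting in different variables commute.

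Call a kernel *$\omega$-small* if it is a sum of boundedly many terms $b_1(x)b_2(y)f(x,y)$ of the following kind. The functions $b_j$ are bounded, $f$ is smooth and supported in $|x|,|y|\le2\sqrt\tau$, and
$$|\partial^Jf|\le C_{J,L}\,\tau^{-2}(1+|x|+|y|)^{-L}e^{2\omega\cdot(x-y)}.$$
All these bounds are to be uniform in $\tau$ and $\omega$. We claim that for an $\omega$-small kernel $f$ and $|\omega'-\omega|\le1/\tau$,
$$\|A_\omega f\|_\omega+\|B_{\omega'}f\|_\omega+\|A_\omega B_{\omega'}f\|_\omega\le C\tau^{-2}\ln\tau. \tag{5.6}$$
To see this, use a partition of unity on small cubes and a Fourier series on each cube to write
$$e^{-2\omega\cdot(x-y)}f=\sum u_n(x)u_n'(y),\qquad \sum\|u_n\|_{L^2}\|u'_n\|_{L^2}\le C\tau^{-2}.$$
The factors can be taken with supports of diameter at most 1, lying in the ball of radius $3\sqrt\tau$. On that ball $\Phi_\omega(x)-2\omega\cdot x$ is bounded, by (4.1). Also $\Phi_\omega-\Phi_{\omega'}$ is bounded on $\tau\Omega$. By (4.4), each dilated Green operator costs a factor $C\sqrt{\ln\tau}$. This proves (5.6).

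*Step 3: correction in $y$.* Take $\chi\in C_0^\infty(\{|x|<2\})$ equal to 1 on $\mathbb B$, and put
$$Z_1=\chi(x/\sqrt\tau)\chi(y/\sqrt\tau)Z_0,\qquad f_1=P_1Z_1,\qquad f_2=P_2Z_1.$$
Since $a<2$, there are a finite smooth partition of unity $\chi_j(z)$, homogeneous of degree 0 for $|z|\ge1$, and unit vectors $\omega_j$, such that
$$2\omega_j\cdot z\ge a|z|\qquad\text{for }z\in\operatorname{supp}\chi_j,\ |z|\ge1.$$
We write $\chi_j$ for $\chi_j(x-y)$, and $B_j$ for $B_{\omega_j}$.

The kernel $\Delta_xZ_1$ vanishes for $|x|<\sqrt\tau$, and $\Delta_yZ_1$ vanishes for $|y|<\sqrt\tau$. By (5.3), the four kernels
$$\chi_jf_1,\qquad \chi_jf_2,\qquad P_2(\chi_jf_1),\qquad P_1(\chi_jf_2)$$
are therefore $\omega_j$-small. No derivative falls on a potential here. Put
$$Z_2=Z_1-\sum_jB_j(\chi_jf_2).$$
Then $P_2Z_2=0$.

*Step 4: correction in $x$.* Let $h_j=P_2(\chi_jf_1)-P_1(\chi_jf_2)$. Since $P_2f_1=P_1f_2$, we have $\sum_jh_j=0$. Consequently
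$$P_1Z_2=\sum_j\big(\chi_jf_1-B_jP_2(\chi_jf_1)\big)+\sum_{i,j}(B_j-B_i)(\chi_ih_j). \tag{5.7}$$

For $z\neq0$ the spherical cap $\{\omega:2\omega\cdot z\ge a|z|\}$ is geodesically convex. Hence $\chi_ih_j$ is $\omega$-small for every $\omega$ on a shortest arc from $\omega_i$ to $\omega_j$. (The region $|x-y|\le1$ puts no restriction on $\omega$.) Divide this arc into $O(\tau)$ steps of length at most $1/\tau$. Then $(B_j-B_i)(\chi_ih_j)$ becomes a telescoping sum of terms $(B_{\omega'}-B_\omega)(\chi_ih_j)$.

Thus (5.7) has the form $P_1Z_2=\sum_lg_l$ with $O(\tau)$ terms, each of which satisfies $P_2g_l=0$. By (5.6), for each $l$ there is a direction $\omega(l)$ with
$$\|A_{\omega(l)}g_l\|_{\omega(l)}\le C\tau^{-2}\ln\tau.$$
The kernel
$$Z=Z_2-\sum_lA_{\omega(l)}g_l$$
then satisfies $P_1Z=P_2Z=0$.

Apply (5.4) to each correction, with its own direction. Since $\|Z_1\|_*\le Ce^{C\sqrt\tau}$, we get
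$$|T(Z)-T(Z_1)|\le C\tau^{-1}\ln\tau,\qquad \|Z\|_*\le Ce^{\pi\tau}.$$
Finally, $T(Z_1)$ differs from the integral in (5.2) by $O(\tau^{-1})$, because $\phi$ decays rapidly. Estimate (5.5) for $Z$ now gives (5.2). ∎

## 6. Proof of Theorem 2.1

Let $w=v_1-v_2\in C(\bar D)$. Fix $\gamma\in(0,1)$ and put
$$\ell=\ln\delta^{-1},\qquad \tau=\gamma\ell/\pi,\qquad \sigma=\delta^{(1-\gamma)/(d+s+7)},$$
$$h(x)=N\big(t(x)/\ell+\sigma\big)^s,\qquad Q=\max\big\{1,\ \sup_D|w|/h\big\}.$$

**Lemma 6.1.** *Let $\epsilon>0$. If $\delta$ is small enough, then for every $\alpha$ and every $\delta$-pair*
$$|w(x)|\le KN\Big(\frac{\pi r_+(x)}{4\gamma^2\ell}\Big)^s+\epsilon Qh(x)\qquad\text{whenever }t(x)\ge\sigma. \tag{6.1}$$

*Proof.* Suppose that (6.1) fails at points $x_n$ for a sequence of $\delta_n$-pairs with $\delta_n\to0$. We may assume that $x_n\to x_*\in\bar D$. Put $t_n=t(x_n)\ge\sigma_n$ and $M_n=Q_nh_n(x_n)$. Since $t$ is 1-Lipschitz,
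$$|w_n(x)|\le M_n\big(1+|x-x_n|/t_n\big)^s,\qquad x\in D. \tag{6.2}$$

*Step 1: charts.* Let $D_n$ be the $ct_n$-neighbourhood of $D$, with $c$ small. We construct fixed $\Omega,b$ as in Section 4 and charts $F_n$ at $x_n$ such that, for large $n$:

(a) $D_n\subset F_n(\Omega)$, and $\limsup|F_n'(0)|/r_+(x_n)\le1/\gamma$;

(b) the maps $(F_n-x_n)/t_n$ are bounded in $C^2$ near $0$, and $|F_n'(0)|\ge ct_n$;

(c) for $y\in F_n^{-1}(D_n)$,
$$|y-b|\ge ct_n,\qquad |F_n'(y)|\le\frac{Ct_n}{|y-b|^2},\qquad |F_n(y)-x_n|\le\frac{Ct_n}{|y-b|}.$$

If $x_*\in D$, choose $U\supset\bar D$ with $r_U(x_*)\le r_+(x_*)/\gamma$, and a convergent sequence of charts $F_n$ at $x_n$ with image $U$. The sets $F_n^{-1}(D_n)$ lie in one compact subset of $\mathbb B$. Take a ball $\Omega$ containing this subset, and any $b\in\partial\Omega$. Properties (a)–(c) follow, using the continuity of $r_+$.

If $x_*\in\partial D$, apply rigid motions so that the boundary point nearest to $x_n$ is $0$ and $x_n=t_ne_d$. Let $\Psi$ be the inversion in the sphere $|x+\rho e_d|=\rho$, followed by the reflection in $x_d=0$. Then
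$$\Psi(D)\subset\{x_d>0\},\qquad \Psi(0)=0,\qquad \Psi'(0)=I,\qquad \Psi(x_n)=t_n'e_d,\quad t_n'/t_n\to1.$$
Also $\Psi$ is uniformly bi-Lipschitz on the $\rho/2$-neighbourhood of $D$.

Choose a small $\epsilon_0>0$ and a large closed ball in $\{x_d<-\epsilon_0\}$ whose exterior has conformal radius at most $2/\gamma$ at $e_d$. Let $F_0$ be a chart at $e_d$ onto this exterior. Set
$$\Omega=F_0^{-1}(\{x_d>-\epsilon_0\}),\qquad b=F_0^{-1}(\infty),\qquad F_n=\Psi^{-1}\circ(t_n'F_0).$$
Then $\Omega$ is a ball, $0\in\Omega$, $\bar\Omega\subset\mathbb B$ and $b\in\partial\Omega$. Property (b) is clear. Property (a) holds because $\Psi(D_n)\subset\{x_d>-\epsilon_0t_n'\}$ and, by (3.3), $r_+(x_n)/t_n\to2$. For (c), note that $|F_0'(y)|$ is a constant times $|y-b|^{-2}$, that $1+|F_0(y)|$ is comparable to $|y-b|^{-1}$, and that $\Psi(D_n)$ is uniformly bounded.

*Step 2: use of Proposition 5.1.* Define $V_{1,n},V_{2,n}$ by (3.2) on $F_n^{-1}(D)$, and by zero on the rest of $\Omega$. Put
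$$W_n=\frac{V_{1,n}-V_{2,n}}{|F_n'(0)|^2M_n}.$$
By (b), (c) and (6.2),
$$|V_{j,n}|\le Ct_n^2|y-b|^{-4}\le C|y-b|^{-2},\qquad |W_n|\le C|y-b|^{-4-s}.$$
We therefore take $k=2+s/2$.

A solution $u_j\in L^2(\Omega)$ corresponds, through (3.2), to a solution $\psi_j$ in $D_n$, with $v_j-E$ extended by zero. By (c), $\|\psi_j\|_{L^2(D_n)}\le Ct_n^{-1}\|u_j\|_{L^2}$. Interior elliptic estimates on balls of radius $ct_n$ show that $\psi_j\in W^{2,q}(D)$ for all finite $q$, and that
$$\|\psi_j\|_{C^1(\bar D)}\le Ct_n^{-2-d/2}\|u_j\|_{L^2(\Omega)}.$$
By (3.1), $W_n$ satisfies (5.1) with
$$\eta_n=C\delta_nt_n^{-d-6}/M_n\le C\delta_n\sigma_n^{-d-6-s}.$$
So $e^{\pi\tau_n}\eta_n\le C\sigma_n\to0$. Proposition 5.1, applied to a fixed multiple of $W_n$, gives
$$\int_{|y|<\sqrt{\tau_n}}W_n(y/\tau_n)\phi(y)\,dy\to0\qquad\text{if }\hat\phi\in C_0^\infty(\{|\xi|<4\}). \tag{6.3}$$

*Step 3: passage to the limit.* For $|y|<c\tau_n$ let
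$$f_n(y)=M_n^{-1}w_n\big(x_n+F_n'(0)y/\tau_n\big).$$
These functions are uniformly bounded by (6.2), and
$$\|\nabla^mf_n\|_{L^p}\le a_n:=\frac N{M_n}\Big(\frac{|F_n'(0)|}{\tau_n}\Big)^s\le C.$$
Since $s>0$, the Sobolev embedding into continuous functions is locally compact. Along a subsequence, $a_n\to a$ and $f_n\to f$ locally uniformly, with $f$ bounded.

By (b), $W_n(y/\tau_n)\to f(y)$ for each $y$. These functions are uniformly bounded for $|y|<\sqrt{\tau_n}$. So (6.3) shows that $\hat f=0$ for $|\xi|<4$.

Every mollification of $f$ by a smooth compactly supported probability density has the same spectral gap, and its $m$-th gradient has $L^p$ norm at most $a$. By (2.2) and scaling, $|f(0)|\le4^{-s}Ka$. Hence
$$|w_n(x_n)|\le KN\Big(\frac{|F_n'(0)|}{4\tau_n}\Big)^s+o(M_n)\le KN\Big(\frac{\pi r_+(x_n)}{4\gamma^2\ell_n}\Big)^s+o(M_n),$$
where we used (a) and $r_+\le Ct$. This contradicts the choice of $x_n$. ∎

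It remains to treat the layer $t<\sigma$ and to bound $Q$. A point of this layer lies in an interior tangent ball $B$ of radius $2\sigma$. On the concentric ball $B'$ of radius $\sigma$ we have $\sigma\le t\le3\sigma$. The scaled Sobolev inequality and (6.1) give
$$\sup_B|w|\le C\sup_{B'}|w|+C\sigma^s\|\nabla^mw\|_{L^p(B)}\le C(1+\epsilon Q)N\sigma^s. \tag{6.4}$$

From (6.1), (6.4) and $r_+\le Ct$ we get $Q\le C(1+\epsilon Q)$, with $C$ independent of $\epsilon$. Thus $Q\le2C$ for small $\epsilon$. Since $t\le r_+$, it follows that throughout $D$
$$|w(x)|\le(\gamma^{-2s}+C\epsilon)KN\Big(\frac{\pi r_+(x)}{4\ell}\Big)^s+CN\sigma^s.$$
Choose $\gamma$ with $\gamma^{-2s}=1+\varepsilon/2$, then $\epsilon$ small, and then $\delta_0$ small. This proves (2.3) with $\kappa=s(1-\gamma)/(2(d+s+7))$. ∎

## 7. Proof of Theorem 2.2

A rapidly oscillating potential can produce low frequencies by multiple scattering, so an example for the linearized problem is not enough. We first remove this effect exactly for radial potentials.

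### 7.1. Reduction to a moment problem

Let $V(x)=q(|x|^2)$, and let $h_n$ be a homogeneous harmonic polynomial of degree $n$. Put $\mu=n+d/2-1\ge0$. The function $h_n(x)\varphi_n(|x|^2)$ solves $(-\Delta+V)u=0$ if $\varphi_n$ is the regular solution of
$$4(\sigma^{\mu+1}\varphi_n')'=\sigma^\mu q\,\varphi_n,\qquad \varphi_n(0)=1,\qquad 0\le\sigma\le1. \tag{7.1}$$

Fix $\sigma_0\in(0,1)$. For $\lambda\ge1$, let $X$ be the space of real $q\in C^m[0,1]$ vanishing on $[\sigma_0,1]$, with the norm
$$\|q\|_X=\max_{j\le m}\sup_\sigma\lambda^{-2j}(1+\lambda^2\sigma)^{m+d}|q^{(j)}(\sigma)|.$$

**Lemma 7.1.** *There are $c,C>0$, independent of $\lambda$, with the following property. If $g\in X$ and $\|g\|_X\le c$, then there is $q\in X$ such that $\|q-g\|_X\le C\|g\|_X^2$ and, for all $n\ge0$,*
$$|\varphi_n-1|\le\tfrac12,\qquad 4\varphi_n'(1)=\int_0^1g(\sigma)\sigma^\mu d\sigma.$$

*Proof.* For $q\in X$ put $Y(\sigma,\beta)=\sigma^\mu\varphi_n(\sigma\beta)$, $0\le\sigma,\beta\le1$. Integration of (7.1) gives
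$$Y(\sigma,\beta)=\sigma^\mu+\frac14\int_0^\sigma\!\!\int_0^\beta q(\sigma'\beta')Y(\sigma',\beta')\,d\beta'd\sigma',\qquad 4\varphi_n'(1)=\int_0^1q(\sigma)Y(\sigma,1)\,d\sigma.$$
Iterating the first equation, we get $|\varphi_n-1|\le e^{\|q\|_\infty/4}-1$. Inserting the iterates into the second and changing the order of integration, we get
$$4\varphi_n'(1)=\int_0^1\Big(q+\sum_{l\ge2}\mathcal B_l(q)\Big)\sigma^\mu d\sigma,$$
$$\mathcal B_l(q)=4^{1-l}\int_{0<\beta_l<\dots<\beta_2<1}(q_{\beta_l}I)\cdots(q_{\beta_2}I)\,q\;d\beta_2\cdots d\beta_l.$$
Here $q_\beta$ is multiplication by $q(\beta\sigma)$, and $If(\sigma)=\int_\sigma^1f$. The functions $\mathcal B_l(q)$ do not depend on $n$.

On $X$ we have $\|I\|\le1$ and $\|q_\beta\|\le2^m\|q\|_X$. So $\mathcal B_l$ comes from an $l$-linear map of norm at most $2^{m(l-1)}$. For small $\|g\|_X$, the contraction principle solves $q+\sum_{l\ge2}\mathcal B_l(q)=g$ with the stated bound. ∎

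### 7.2. A function with small moments

Let $f$ be real and radial, with $\hat f\in C_0^\infty(\{|\xi|>1\})$. Fix a small $\epsilon>0$ and a real radial $\chi\in C_0^\infty(\mathbb R^d)$ equal to 1 for $|z|\le\epsilon^{-1/2}$. Define $g$ by
$$g(|x|^2)=\lambda^{-s}f(\lambda z)\,e^{-\epsilon\lambda|z|^2}\chi(z),\qquad z=\frac{x}{|x|}\operatorname{artanh}|x|.$$
It vanishes on an interval $[\sigma_0,1]$ independent of $\lambda$.

We can write $f(y)=f_0(|y|^2)$, with $f_0$ a Schwartz function on $[0,\infty)$. Also $|z|^2$ is a smooth function of $\sigma=|x|^2$, and $\sigma\le|z|^2=\sigma+O(\sigma^2)$. Hence $\|g\|_X\le C\lambda^{-s}$.

For large $\lambda$ let $q$ be given by Lemma 7.1, and put $V(x)=q(|x|^2)\in C_0^m(\mathbb B)$. Since $\|q-g\|_X\le C\lambda^{-2s}$,
$$\lambda^sV(y/\lambda)\to f(y)\ \text{ in }C^m_{\rm loc},\qquad \big|\partial_y^J\big(\lambda^sV(y/\lambda)\big)\big|\le C(1+|y|)^{-d-1},\quad|J|\le m. \tag{7.2}$$

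Passing to the variable $z$, we find
$$\int_0^1g\,\sigma^\mu d\sigma=\frac{2\lambda^{-s}}{|S^{d-1}|}\int_{\mathbb R^d}f(\lambda z)\,\chi(z)\,e^{-\epsilon\lambda|z|^2}H_n(|z|)\,dz,$$
$$H_n(\zeta)=\tanh^{2n}\zeta\,\Big(\frac{\tanh\zeta}{\zeta}\Big)^{d-1}\cosh^{-2}\zeta.$$
Dropping $\chi$ changes the integral by $O(e^{-\lambda})$.

In the strip $|\operatorname{Im}\zeta|\le\pi/4$ we have $|\tanh\zeta|\le1$. So the even functions $H_n$ are holomorphic there and bounded uniformly in $n$. Since $|\operatorname{Im}\sqrt{z\cdot z}|\le|\operatorname{Im}z|$, the same is true of $H_n(\sqrt{z\cdot z})$ in the tube $|\operatorname{Im}z|\le\pi/4$ of $\mathbb C^d$.

A shift of the contour now bounds the Fourier transform of $e^{-\epsilon\lambda|z|^2}H_n(|z|)$ by $Ce^{\epsilon\lambda-\pi|\xi|/4}$. The spectrum of $f(\lambda\,\cdot)$ lies in $|\xi|>\lambda$. By Parseval's identity and Lemma 7.1,
$$\sup_{n\ge0}|\varphi_n'(1)|\le C\eta_\lambda,\qquad \eta_\lambda=e^{-(\pi/4-\epsilon)\lambda}. \tag{7.3}$$

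### 7.3. The potentials in $D$

Choose a chart $F$ at $x_0$ with image in $D$ and with $r=|F'(0)|$ close to $r_-(x_0)$. After a slight dilation, $F$ is conformal and injective near a closed ball $\{|y|\le R\}$, $R>1$, and maps it into $D$.

Take a real $v_2\in C_0^\infty(D)$ with $|v_2|<N_0$ that equals $E$ on $F(\{|y|\le R\})$. We can arrange (1.3) by adding a small multiple of a nonnegative bump supported outside this set. Indeed, by the min–max principle and unique continuation, each eigenvalue is strictly increasing in the coefficient of the bump. So only countably many coefficients are excluded.

Let $w=(|F'|^{-2}V)\circ F^{-1}$ on $F(\mathbb B)$ and $w=0$ elsewhere, and put $v_1=v_2+w$. By (7.2), as $\lambda\to\infty$,
$$\|w\|_{L^\infty}=O(\lambda^{-s}),\qquad \lambda^sw(x_0)\to r^{-2}f(0),\qquad \|\nabla^mw\|_{L^p}\to r^{-2-s}\|\nabla^mf\|_{L^p}. \tag{7.4}$$

For large $\lambda$ the potential $v_1$ satisfies (1.3) and $|v_1|\le N_0$. The $W^{2,q}$ estimates for the Dirichlet and Robin problems in $C^2$ domains [11, Chapter 2] give, uniformly in large $\lambda$,
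$$\|\psi\|_{C^1(\bar D)}\le C\|(-\Delta+v_1-E)\psi\|_{L^\infty(D)}\qquad\text{if }[\psi]_\alpha=0. \tag{7.5}$$

Let $\psi_1,\psi_2$ solve (1.1) for $v_1,v_2$, with the same data $[\psi_j]_\alpha$ of $L^\infty$ norm 1. By duality with the $W^{2,2}$ estimate, $\|\psi_2\|_{L^2(D)}\le C$. The function $u=|F'|^{(d-2)/2}\psi_2\circ F$ is harmonic for $|y|<R$. Its expansion $u=\sum h_n$ in homogeneous polynomials therefore satisfies $|h_n(y)|\le C(|y|/R_1)^n$ for a fixed $R_1\in(1,R)$. The series
$$\tilde u(y)=\sum_{n\ge0}h_n(y)\,\varphi_n(|y|^2)/\varphi_n(1)$$
converges uniformly in $\mathbb B$ and solves $(-\Delta+V)\tilde u=0$.

For $\sigma\ge\sigma_0$, equation (7.1) gives $\varphi_n'(\sigma)=\sigma^{-\mu-1}\varphi_n'(1)$. Fix $\rho_1$ with $\max(\sqrt{\sigma_0},1/R_1)<\rho_1<1$. In the shell $\rho_1<|y|<1$ the function $\tilde u-u$ is harmonic, and by (7.3)
$$|\tilde u-u|\le C\eta_\lambda\sum_n(R_1\rho_1)^{-n}\le C\eta_\lambda.$$

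Take $\chi_1\in C_0^\infty(\mathbb B)$ equal to 1 near $\{|y|\le\rho_1\}$. Then
$$(-\Delta+V)\big(u+\chi_1(\tilde u-u)\big)=-[\Delta,\chi_1](\tilde u-u)=O(\eta_\lambda).$$
Transfer $u+\chi_1(\tilde u-u)$ back by (3.2), and extend it by $\psi_2$ to a function $\tilde\psi$ on $D$. By (7.5), $\|\psi_1-\tilde\psi\|_{C^1(\bar D)}\le C\eta_\lambda$. Since $\tilde\psi=\psi_2$ near $\partial D$, we conclude that
$$\|\hat M_{\alpha,v_1}-\hat M_{\alpha,v_2}\|\le Ce^{-(\pi/4-\epsilon)\lambda}. \tag{7.6}$$

By Lemma 3.2 we may choose $f$ so that
$$\|\nabla^mf\|_{L^p}=(1-\epsilon)Nr^{2+s},\qquad f(0)\ge(1-\epsilon)^2KNr^{2+s}.$$
Given a small $\delta$, choose $\lambda$ so that the right side of (7.6) equals $\delta$. By (7.4), $(v_1,v_2)$ is a $\delta$-pair, and
$$w(x_0)\ge\big((1-\epsilon)^2-o(1)\big)KN\Big(\frac{(\pi/4-\epsilon)\,r}{\ln\delta^{-1}}\Big)^s.$$
Taking $\epsilon$ small and $r$ close to $r_-(x_0)$ proves (2.4). ∎

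## 8. Proof of Lemma 4.1

We use the metric $g$ of Section 4 and the operator $P=-\Delta_g+\tilde V$. Norms are $L^2$ norms. Let $\varrho$ be the $g$-distance to $b$. On $\Omega$ it is comparable to $|x-b|$, uniformly in $\omega$. Subtracting a constant from $\theta$, we assume that $\theta(b)=0$.

*Step 1: away from $b$.* We show that for a large fixed $\Lambda$
$$\|(\tau+\varrho^{-2})\varrho^ke^{\tau\theta}u\|\le C\|\varrho^ke^{\tau\theta}Pu\|\qquad\text{if }\operatorname{supp}u\subset\{\varrho\ge\Lambda/\tau\}. \tag{8.1}$$
Put
$$\Phi=\tau\theta+k\ln\varrho+\varrho+(\tau\varrho)^{-1/2},\qquad H=\operatorname{Hess}\Phi.$$
Note that $|\nabla\theta|=1$ and $\operatorname{Hess}\theta=0$. On the region in (8.1), for large $\Lambda$, the weight $e^\Phi$ is comparable to $\varrho^ke^{\tau\theta}$, and
$$\tau/2\le|\nabla\Phi|\le2\tau,\qquad |\nabla^jH|\le C\varrho^{-2-j},\quad j\le2.$$
The constants in this step do not depend on $\Lambda$.

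The space $\mathbb R\times\mathbb H^{d-1}$ is simply connected with nonpositive curvature, so $\operatorname{Hess}\varrho\ge\varrho^{-1}(g-d\varrho^2)$. Hence
$$H\ge\varrho^{-2}\big(\beta\,d\varrho^2+\beta_1(g-2\,d\varrho^2)\big),$$
$$\beta=\varrho+\tfrac14(\tau\varrho)^{-1/2},\qquad \beta_1=k+\varrho-\tfrac12(\tau\varrho)^{-1/2}\ge\beta.$$
For orthonormal vectors $n,n'$ we have $d\varrho(n)^2+d\varrho(n')^2\le1$. Therefore
$$H(n,n)+H(n',n')\ge\beta\varrho^{-2}.$$
Take $n=\nabla\Phi/|\nabla\Phi|$ and $\mu=\beta\varrho^{-2}-H(n,n)$. Then $|\nabla^j\mu|\le C\varrho^{-2-j}$ for $j\le2$, and for real $f$
$$H(\nabla f,\nabla f)\ge\mu|\nabla f|^2-C\varrho^{-2}|\partial_nf||\nabla f|. \tag{8.2}$$

Let $u$ be real and $f=e^\Phi u$. Then $e^\Phi\Delta_gu=L_+f-L_-f$, where
$$L_+=\Delta_g+|\nabla\Phi|^2,\qquad L_-=2\nabla\Phi\cdot\nabla+\Delta_g\Phi.$$
Integration by parts gives
$$\|e^\Phi\Delta_gu\|^2=\|L_+f\|^2+\|L_-f\|^2+\int\Big(4H(\nabla\Phi,\nabla\Phi)f^2+4H(\nabla f,\nabla f)-(\Delta_g^2\Phi)f^2\Big). \tag{8.3}$$

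Put $Y=\|\varrho^{-2}f\|$. For any smooth $\zeta$,
$$\int\zeta|\nabla f|^2=\int\Big(\zeta|\nabla\Phi|^2f^2-\zeta fL_+f+\tfrac12(\Delta_g\zeta)f^2\Big).$$
Taking $\zeta=\mu$ and $\zeta=\varrho^{-4}$, and using $\varrho^{-1}\le\tau$, we obtain
$$\int\mu|\nabla f|^2\ge\int\mu|\nabla\Phi|^2f^2-CY\big(Y+\|L_+f\|\big),\qquad \|\varrho^{-2}\nabla f\|^2\le C\tau^2Y\big(Y+\|L_+f\|\big).$$
The definition of $L_-$ also gives $\|\partial_nf\|\le C\tau^{-1}(\|L_-f\|+Y)$. Insert (8.2) and these three bounds into (8.3). By Young's inequality,
$$\|e^\Phi\Delta_gu\|^2\ge\tau^2\int\beta\varrho^{-2}f^2-CY^2\ge c\tau^2\|f\|^2+\big(\tfrac14\Lambda^{3/2}-C\big)Y^2.$$
This extends to complex $u$ by treating the real and imaginary parts separately. Since $\|\tilde Vf\|\le CY$, a large $\Lambda$ yields (8.1). We now fix this $\Lambda$.

*Step 2: near $b$.* Let $S_r=\{r<|x-b|<2r\}$ and $S_r^*=\{r/2<|x-b|<4r\}$. For each $\epsilon>0$ there is $C_\epsilon$ such that, for $0<r\le1$ and $u\in C_0^\infty(\Omega)$,
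$$\|u\|_{S_r}+r\|\nabla u\|_{S_r}\le\epsilon\|u\|_{S_r^*}+C_\epsilon r^2\|Pu\|_{S_r^*}. \tag{8.4}$$

By (4.2) it suffices to prove this for $-\Delta+V$. After scaling we may assume that $r=1$, that $|V|\le4N_1$ on $S_1^*$, and that $u$ vanishes in a fixed half-space whose boundary contains $b$.

If (8.4) failed, there would be such $u_n,V_n$ with
$$\|u_n\|_{H^1(S_1)}=1,\qquad \|u_n\|_{S_1^*}\le C/\epsilon,\qquad \|(-\Delta+V_n)u_n\|_{S_1^*}\to0.$$
By interior estimates, a subsequence converges in $H^1_{\rm loc}(S_1^*)$ to a nonzero solution of a Schrödinger equation with bounded potential. This solution vanishes on an open part of the connected set $S_1^*$, which contradicts unique continuation. So (8.4) holds.

*Step 3: combination.* For $u\in C_0^\infty(\Omega)$ put
$$Q=\|(\tau+\varrho^{-2})\varrho^ke^{\tau\theta}u\|,\qquad R=\|\varrho^ke^{\tau\theta}Pu\|,$$
$$I=\big\|\varrho^{k-2}|u|+\varrho^{k-1}|\nabla u|\big\|_{\{\varrho\le2\Lambda/\tau\}}.$$
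Where $\varrho\le C/\tau$, the weight $e^{\tau\theta}$ is comparable to 1 and $\tau\le C\varrho^{-2}$.

Apply (8.1) to $\chi(\tau\varrho)u$, where $\chi$ is smooth, vanishes on $[0,\Lambda]$ and equals 1 on $[2\Lambda,\infty)$. This gives $Q\le C(R+I)$. Next, multiply (8.4) by $r^{k-2}$ and sum the squares over dyadic $r\le C/\tau$. This gives $I\le C\epsilon Q+C_\epsilon R$. For small $\epsilon$ we obtain $Q\le CR$, which proves the lemma. ∎

## References

1. G. Alessandrini, Stable determination of conductivity by boundary measurements, *Appl. Anal.* 27 (1988).
2. G. Alessandrini, A. Scapin, Depth dependent resolution in electrical impedance tomography, arXiv:1703.09540.
3. C. A. Berenstein, E. Casadio Tarabusi, Integral geometry in hyperbolic spaces and electrical impedance tomography, *SIAM J. Appl. Math.* 56 (1996).
4. E. Blåsten, O. Yu. Imanuvilov, M. Yamamoto, Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials, arXiv:1504.02207.
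5. A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, *J. Inverse Ill-Posed Probl.* 16 (2008).
6. T. Daudé, F. Macià, C. Meroño, F. Nicoleau, Stable factorization of the Calderón problem via the Born approximation, arXiv:2402.06321.
7. D. Dos Santos Ferreira, C. E. Kenig, M. Salo, Determining an unbounded potential from Cauchy data in admissible geometries, *Comm. Partial Differential Equations* 38 (2013).
8. D. Dos Santos Ferreira, C. E. Kenig, M. Salo, G. Uhlmann, Limiting Carleman weights and anisotropic inverse problems, *Invent. Math.* 178 (2009).
9. A. Feizmohammadi, K. Krupchyk, Complex geometric optics and the local Calderón problem, arXiv:2612.48908.
10. H. Garde, N. Hyvönen, Optimal depth-dependent distinguishability bounds for electrical impedance tomography in arbitrary dimension, arXiv:1904.12510.
11. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
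12. P. Hähner, A periodic Faddeev-type solution operator, *J. Differential Equations* 128 (1996).
13. L. Hörmander, The spectral function of an elliptic operator, *Acta Math.* 121 (1968).
14. M. I. Isaev, R. G. Novikov, Stability estimates for determination of potential from the impedance boundary map, arXiv:1112.3728.
15. M. I. Isaev, R. G. Novikov, Effectivized Hölder-logarithmic stability estimates for the Gel'fand inverse problem, arXiv:1404.0342.
16. C. E. Kenig, J. Sjöstrand, G. Uhlmann, The Calderón problem with partial data, *Ann. of Math.* 165 (2007).
17. T. Liimatainen, M. Salo, W. Trad, Improved stability of low Fourier modes in inverse problems for potentials, arXiv:2608.20673.
18. W. R. B. Lionheart, Explicit diagonalization of the linearized Calderón problem on the disk: multiplicity normalization and exponential spectral attenuation, arXiv:2609.23740.
19. N. Mandache, Exponential instability in an inverse problem for the Schrödinger equation, *Inverse Problems* 17 (2001).
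20. S. Nagayasu, G. Uhlmann, J.-N. Wang, A depth-dependent stability estimate in electrical impedance tomography, *Inverse Problems* 25 (2009).
21. R. G. Novikov, Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, *Funct. Anal. Appl.* 22 (1988).
22. R. G. Novikov, New global stability estimates for the Gel'fand–Calderón inverse problem, arXiv:1002.0153.
23. OpenAI, Smooth anisotropic uniqueness in the Calderón problem from one boundary patch, preprint, 2026, github.com/openai/math.
24. M. Santacesaria, New global stability estimates for the Calderón problem in two dimensions, arXiv:1110.0335.
25. B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, *Ann. of Math.* 150 (1999).
26. J. Sylvester, G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, *Ann. of Math.* 125 (1987).
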